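# The Berezin–Li–Yau inequality on the Heisenberg group and other Carnot groups: a remainder of sharp order, and Riesz exponents below one

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Dirichlet sub-Laplacian on any open set $\Omega$ of finite measure in the Heisenberg group, we prove
$$\sum_j(\lambda-\lambda_j)_+\le\Big(\frac{|\Omega|}{96}\lambda^3-\frac{|\Omega|^{3/4}}{216}\lambda^{5/2}\Big)_+ .$$
The exponent $5/2$ is optimal and replaces the exponent $2$ of Kovařík, Ruszkowski and Weidl. More generally, on every Carnot group the deficit in Berezin's inequality is comparable, uniformly in $\Omega$ and $\lambda$, to the heat lost by $\Omega$ up to time $1/\lambda$. We deduce that the inequality holds with the semiclassical constant, and with a remainder of sharp order, for a range of Riesz exponents strictly below one. These results include the Euclidean Laplacian.

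## 1. Introduction

### 1.1 Setting

Let $G$ be a Carnot group of homogeneous dimension $Q\ge2$, written in exponential coordinates and equipped with Lebesgue measure. Let $\nabla=(X_1,\dots,X_m)$ be its left-invariant horizontal gradient, and let $L=-\sum_i X_i^2$. The main example is the Heisenberg group $\mathbb H=\mathbb R^3$, where
$$X_1=\partial_1+\tfrac{x_2}2\partial_3,\qquad X_2=\partial_2-\tfrac{x_1}2\partial_3,\qquad Q=4 .$$
Another example is $\mathbb R^d$, with $L=-\Delta$ and $Q=d$.

Throughout, $\Omega\subset G$ is open, $0<|\Omega|<\infty$, and $\chi$ is its indicator function. Let $W_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in the norm $\|u\|_2+\|\nabla u\|_2$. The form $\|\nabla u\|_2^2$ on $W_0(\Omega)$ defines the Dirichlet operator $L_\Omega$, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. For $\gamma>0$ put
$$R_\gamma(\lambda)=\sum_j(\lambda-\lambda_j)_+^\gamma .$$

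Let $p_t(x,y)$ be the kernel of $e^{-tL}$, and set
$$\omega=\frac{p_1(0,0)}{\Gamma(Q/2)},\qquad \rho(F)=\omega\int_0^\infty F(s)\,s^{Q/2-1}\,ds,\qquad \ell_\gamma=\omega\int_0^1(1-s)^\gamma s^{Q/2-1}ds .$$
The Weyl term of $R_\gamma(\lambda)$ is $\ell_\gamma|\Omega|\lambda^{\gamma+Q/2}$. On $\mathbb H$ one has $\omega=1/16$ and $\ell_1=1/96$.

### 1.2 Known results

**The Heisenberg group.** Hansson and Laptev [HL] proved $R_1(\lambda)\le|\Omega|\lambda^3/96$ and showed that the constant is sharp. For bounded domains, Kovařík, Ruszkowski and Weidl [KRW1, Theorem 2.1] obtained
$$R_1(\lambda)\le\Big(\frac{|\Omega|}{96}\lambda^3-\frac{|B_1|^2\,r(\Omega)^6}{1536\,|\Omega|}\lambda^2\Big)_+ . \tag{1.1}$$
Here $B_1$ is the Carnot–Carathéodory unit ball and $r(\Omega)$ is the inradius. Assuming a Hardy inequality, they raised the exponent $2$ to a number not exceeding $9/4$ [KRW1, Theorem 5.3]; cylinders are treated in [KRW2]. They noted that the true order of the remainder was unknown [KRW1, Remark 2.2].

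**Euclidean space.** The inequality $R_\gamma(\lambda)\le\ell_\gamma|\Omega|\lambda^{\gamma+d/2}$ for $\gamma\ge1$ is due to Berezin [B] and Li–Yau [LY]. Two-term asymptotics [FL2] show that the best possible relative gain has order $\lambda^{-1/2}$.

- For $\gamma\ge3/2$, this order was reached by Weidl [W] and Geisinger–Laptev–Weidl [GLW].
- For $\gamma=1$, Melas [M] obtained a relative gain of order $\lambda^{-1}$. Wang and Xie [WX] recently obtained the corresponding gain for eigenvalue sums on bounded sets, with a constant depending only on the volume. In the plane, under boundary assumptions, Kovařík, Vugalter and Weidl [KVW] came close to the optimal order.
- For arbitrary sets of finite measure, Frank, Larson and Pfeiffer [FLP] obtained the relative gain $c\exp(-c'\sqrt\lambda\,|\Omega|^{1/d})$.
- For convex sets, Frank and Larson [FL1] extended the inequality to some exponents $\gamma<1$.
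- The case $\gamma=0$ is Pólya's conjecture. It is known for special classes such as tiling domains and balls [FLPS], and a recent preprint [SP] treats simply connected planar domains.

To my knowledge, neither the optimal order at $\gamma=1$ nor the semiclassical constant at any $\gamma<1$ was known for general open sets, in $\mathbb H$ or in $\mathbb R^d$ with $d\ge2$.

### 1.3 New results

Define the Cheeger constant and the heat loss of $\Omega$ by
$$h=\inf_{0\ne u\in C_c^\infty(\Omega)}\frac{\|\nabla u\|_1}{\|u\|_1},\qquad q(t)=\int_\Omega\big(1-e^{-tL_\Omega}\chi\big)\,dx .$$
Lemma 6 below gives $h\ge c_G|\Omega|^{-1/Q}$, with $c_{\mathbb H}=2$.

**Theorem 1.** *Let $\Omega\subset\mathbb H$ be open and of finite measure. For all $\lambda>0$,*
$$R_1(\lambda)\le\frac{|\Omega|}{96}\lambda^3\Big(1+\frac{2h}{7\sqrt\lambda}\Big)^{-1} \tag{1.2}$$
*and*
$$R_1(\lambda)\le\Big(\frac{|\Omega|}{96}\lambda^3-\frac{|\Omega|^{3/4}}{216}\lambda^{5/2}\Big)_+ . \tag{1.3}$$
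*For all $n\ge1$,*
$$\sum_{j=1}^n\lambda_j\ge|\Omega|^{-1/2}\Big(\frac{8\sqrt2}{3}\,n^{3/2}+\frac13\,n^{5/4}\Big). \tag{1.4}$$

Since $|B_1|\,r(\Omega)^4\le|\Omega|$ and $|B_1|<1$, the correction in (1.3) is at least $7|\Omega|^{1/4}\sqrt\lambda$ times the one in (1.1). By (1.4) with $n=1$, this factor exceeds $14$ whenever $R_1(\lambda)\ne0$. Thus (1.3) improves (1.1) for every domain and every $\lambda>\lambda_1$.

For the general result, define the normalized deficit $\delta_\gamma(\lambda)$ by
$$R_\gamma(\lambda)=\ell_\gamma\lambda^{\gamma+Q/2}\big(|\Omega|-\delta_\gamma(\lambda)\big).$$

**Theorem 2.** *There are constants $\gamma_*\in(\frac12,1)$ and $c>0$, depending only on $Q$, such that the following hold for every open $\Omega\subset G$ of finite measure and every $\lambda>0$.*

*(a) For all $\gamma\ge\gamma_*$,*
$$R_\gamma(\lambda)\le\ell_\gamma|\Omega|\lambda^{\gamma+Q/2}\Big(1-\frac{c\,h}{\sqrt\lambda}\Big)_+ .$$

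*(b) For all $\gamma\ge\gamma_*$,*
$$c\,q(1/\lambda)\le\delta_\gamma(\lambda)\le C_{Q,\gamma}\,q(1/\lambda).$$
*The bound $|\delta_\gamma(\lambda)|\le C_{Q,\gamma}\,q(1/\lambda)$ holds for every $\gamma>\frac12$.*

Part (b) determines the best possible remainder for each individual set, up to constant factors independent of the set.

**Corollary 3.** *(a) If $\Omega$ is bounded with Lipschitz boundary and $\gamma\ge\gamma_*$, then*
$$\ell_\gamma|\Omega|\lambda^{\gamma+Q/2}-R_\gamma(\lambda)\asymp\lambda^{\gamma+(Q-1)/2}\qquad(\lambda\to\infty).$$
*In particular, the exponent $5/2$ in (1.3) cannot be increased for any such set.*

*(b) There is $c'_G>0$ such that, for every open $\Omega\subset G$ of finite measure and every $n\ge1$,*
$$\sum_{j=1}^n\lambda_j\ge\frac{Q}{Q+2}\,\frac{n^{1+2/Q}}{(\ell_0|\Omega|)^{2/Q}}\,\big(1+c_G'\,n^{-1/Q}\big).$$

The constants in the correction terms are not claimed to be optimal. I have not computed $\gamma_*$, and the method does not reach $\gamma=0$.

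### 1.4 Method

The deficit at $\gamma=1$ is a sum of two nonnegative terms. This identity underlies the classical proofs and is stated abstractly in [FLP]. One of the terms is estimated in [KRW1] and the other in [FLP].

In Section 3 we use both terms together to construct a function in $W_0(\Omega)$ that is close to $\chi$ and has a small gradient. This bounds the deficit from below. In Section 5 we show that the error in Weyl's formula for $\operatorname{Tr}f(L_\Omega)$ is at most a constant times $q(1)\|f\|_{H^\sigma}$, for any $\sigma>1$.

Both estimates involve the same quantity $q$, so $\gamma$ can be moved below $1$ uniformly in $\Omega$. The idea of using a strict inequality at $\gamma=1$ to lower the exponent appears, for convex sets, in [FL1].

## 2. Preliminaries

We write $\langle u,w\rangle=\int_G uw$ and $\|\cdot\|=\|\cdot\|_2$. Functions on $\Omega$ are extended by zero. All functions are real, except in the Fourier arguments of Sections 5 and 6.

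We use the following standard facts.

- The heat kernel is nonnegative, symmetric and left-invariant, and $p_t(0,\cdot)$ is a Schwartz function. Moreover $\int p_t(x,y)\,dx=1$ and $p_t(x,x)=t^{-Q/2}p_1(0,0)$ [FS, Chapter 1].
- The form of $L_\Omega$ is the part on $\Omega$ of a strongly local regular Dirichlet form [FOT]. Hence the Dirichlet heat kernel satisfies $0\le p_t^\Omega\le p_t$. Also, $W_0(\Omega)$ is stable under piecewise $C^1$ Lipschitz maps fixing $0$, and the chain rule holds.

In particular $e^{-tL_\Omega}$ is Hilbert–Schmidt, so $L^2(\Omega)$ has an orthonormal basis $(v_j)$ of eigenfunctions of $L_\Omega$. For almost every $y$,
$$\sum_je^{-t\lambda_j}v_j(y)^2=\|p^\Omega_{t/2}(y,\cdot)\|^2\le p_t(y,y)=\rho(e^{-ts}). \tag{2.1}$$
We have $q(t)=\|(1-e^{-tL_\Omega})^{1/2}\chi\|^2$ and $1-e^{-ts}\le\min(1,ts)$. The triangle inequality therefore gives
$$q(t)^{1/2}\le\|\chi-\psi\|+\sqrt t\,\|\nabla\psi\|\qquad\text{for all }\psi\in W_0(\Omega). \tag{2.2}$$

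**Scaling.** Dilate $\Omega$ by the factor $\sqrt\lambda$. The new set has measure $\lambda^{Q/2}|\Omega|$, eigenvalues $\lambda_j/\lambda$ and Cheeger constant $h/\sqrt\lambda$. Its values of $\delta_\gamma(1)$ and $q(1)$ are $\lambda^{Q/2}\delta_\gamma(\lambda)$ and $\lambda^{Q/2}q(1/\lambda)$. We may therefore take $\lambda=1$ when convenient.

**Spectral kernels.** Call a Borel function $F$ on $[0,\infty)$ *admissible* if $e^{\varepsilon s}F(s)$ is bounded for some $\varepsilon>0$. For such $F$ put
$$k_x^F=(e^{\varepsilon s}F)(L)\,p_\varepsilon(x,\cdot).$$
The map $x\mapsto k_x^F\in L^2(G)$ is smooth, and
$$(F(L)u)(x)=\langle k_x^F,u\rangle .$$
Derivatives of $k_x^F$ are always taken in $x$.

**Lemma 4.** *For admissible $F,H$ and every unit vector $\nu\in\mathbb R^m$,*
$$\langle k_x^F,k_x^H\rangle=\rho(FH),\qquad \langle \nu\cdot\nabla k_x^F,k_x^H\rangle=0,\qquad \|\nu\cdot\nabla k_x^F\|^2\le\theta\,\rho(sF^2).$$
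*Here $\theta=1$ works on every $G$, and $\theta=\frac12$ works on $\mathbb H$. For complex admissible $F$ one has $\|k_x^F\|^2=\rho(|F|^2)$.*

*Proof.* The spectral measure of $L$ for the vector $p_\varepsilon(x,\cdot)$ has Laplace transform $t\mapsto p_{2\varepsilon+t}(x,x)$. It therefore equals $\omega e^{-2\varepsilon s}s^{Q/2-1}ds$. This proves the first identity and the last assertion.

The smooth function $(x,y)\mapsto\langle k_x^F,k_y^H\rangle$ is the kernel of $(FH)(L)$. It is symmetric, and it is constant on the diagonal. On the diagonal, its $X_i$-derivatives in $x$ and in $y$ are thus equal and have sum zero. This proves the second identity.

Differentiate $\langle X_ik_x^F,k_x^F\rangle=0$ along $X_i$ and sum over $i$. Since $-\sum_iX_i^2k_x^F=k_x^{sF}$, we get
$$\sum_i\|X_ik_x^F\|^2=\rho(sF^2).$$
This gives the inequality with $\theta=1$.

On $\mathbb H$, left translations and rotations about the $x_3$-axis preserve the measure and commute with $L$. Together they act transitively on unit horizontal vectors. So $\|\nu\cdot\nabla k_x^F\|^2$ does not depend on $\nu$, and it equals $\frac12\rho(sF^2)$. ∎

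## 3. A test function built from the eigenfunctions

Fix
$$F(s)=(1-s)_+,\qquad g(s)=1-\min\big\{1,(s-1)_+^{1/2}\big\},\qquad a=\rho(F)=\ell_1 .$$
Both functions have compact support in $[0,\infty)$, and
$$(1-g(s))^2\le(s-1)_+,\qquad s\,(1-g(s))^2\le2(s-1)_+ . \tag{3.1}$$
Define
$$M=\frac{\sqrt\theta}{2a}\Big(\sqrt{\rho(sg^2)\rho(F^2)}+\sqrt{\rho(g^2)\rho(sF^2)}\Big),\qquad N=\frac{\sqrt{2\rho(F^2)}+\sqrt{\theta\rho(sF^2)}}{\sqrt a},$$
$$K=\tfrac32\Big(M+\sqrt{M^2+N^2}\Big),\qquad C_0=(1+3M)^2+9N^2 .$$
The factor $\omega$ cancels, so these four constants depend only on $Q$ and $\theta$.

**Proposition 5.** *For all $\lambda>0$,*
$$\delta_1(\lambda)\ge\frac{h\,|\Omega|}{h+K\sqrt\lambda}\qquad\text{and}\qquad\delta_1(\lambda)\ge\frac{q(1/\lambda)}{C_0}. \tag{3.2}$$

*Proof.* Take $\lambda=1$ and write $\delta=\delta_1(1)$. All sums in this proof run over the finitely many $j$ with $\lambda_j<1$.

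**Step 1: splitting the deficit.** Define $\delta_\pm$ by
$$a\delta_-=a|\Omega|-\sum_j\langle v_j,F(L)v_j\rangle,\qquad a\delta_+=\sum_j\|(L-1)_+^{1/2}v_j\|^2 .$$
Each $v_j$ lies in the form domain of $L$, and $\|\nabla v_j\|^2=\lambda_j$. Hence
$$1-\lambda_j=\langle v_j,F(L)v_j\rangle-\|(L-1)_+^{1/2}v_j\|^2 .$$
Summing over $j$ gives $\delta=\delta_-+\delta_+$.

**Step 2: a function close to $\chi$.** Put
$$\varphi(x)=\frac1a\sum_jv_j(x)\,\langle k_x^F,v_j\rangle .$$
By Lemma 4, the functions $x\mapsto\langle k_x^F,v_j\rangle$ are smooth and bounded, with bounded horizontal gradient. Thus $\varphi\in W_0(\Omega)$.

Consider the vectors
$$b_x=\chi(x)\,k_x^{\sqrt F}-\sum_jv_j(x)\,\sqrt F(L)v_j\in L^2(G).$$
Expanding the square and using the orthonormality of the $v_j$, we find
$$\int\|b_x\|^2dx=a|\Omega|-2\sum_j\langle v_j,F(L)v_j\rangle+\sum_j\langle v_j,F(L)v_j\rangle=a\delta_- .$$
In particular $\delta_-\ge0$. We also have $\langle b_x,k_x^{\sqrt F}\rangle=a(\chi-\varphi)(x)$ and $\|k_x^{\sqrt F}\|^2=a$. The Cauchy–Schwarz inequality yields
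$$\|\chi-\varphi\|^2\le\delta_- . \tag{3.3}$$

**Step 3: the gradient of $\varphi$.** We claim that
$$\nabla\varphi=U+V,\qquad |U|\le M,\qquad\|V\|\le N\sqrt{\delta_+}. \tag{3.4}$$

Let $\Pi$ be the orthogonal projection of $L^2(G)$ onto the span of the $v_j$ with $\lambda_j<1$. Put $w_j=(1-g(L))v_j$, so that $v_j(x)=\langle k_x^g,v_j\rangle+w_j(x)$. The product rule gives $\nabla\varphi=U+V$, where
$$aU(x)=\langle\nabla k_x^g,\Pi k_x^F\rangle+\langle k_x^g,\Pi\nabla k_x^F\rangle,$$
$$aV(x)=\sum_j\nabla w_j(x)\,\langle k_x^F,v_j\rangle+\sum_jw_j(x)\,\langle\nabla k_x^F,v_j\rangle .$$

By the orthogonality in Lemma 4, we may replace $\Pi$ by $\Pi-\frac12$ in both terms of $U$. The operator $\Pi-\frac12$ has norm $\frac12$. Lemma 4 then gives $|\nu\cdot U(x)|\le M$ for every unit vector $\nu$, so $|U|\le M$.

To estimate $\nu\cdot V(x)$, apply the Cauchy–Schwarz inequality in $j$ and then Bessel's inequality. Taking the supremum over $\nu$ gives
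$$a|V(x)|\le\sqrt{\rho(F^2)}\Big(\sum_j|\nabla w_j(x)|^2\Big)^{1/2}+\sqrt{\theta\rho(sF^2)}\Big(\sum_jw_j(x)^2\Big)^{1/2}.$$
By (3.1), $\sum_j\|w_j\|^2\le a\delta_+$ and $\sum_j\|\nabla w_j\|^2\le2a\delta_+$. Taking $L^2$ norms proves (3.4).

**Step 4: truncation.** The field $U$ is bounded, but we have not shown that it is small. We therefore compose $\varphi$ with a function whose derivative vanishes to second order at $1$. Put
$$\bar\varphi=\min(1,\max(0,\varphi)),\qquad \eta=\chi-\bar\varphi,\qquad\psi=1-(1-\bar\varphi)^3=\chi-\eta^3 .$$
Then $\psi\in W_0(\Omega)$ and $0\le\eta\le1$. By (3.3), $\|\eta\|^2\le\delta_-$. The gradient $\nabla\psi$ vanishes almost everywhere outside $\Omega$, so the chain rule and (3.4) give
$$|\nabla\psi|\le3\eta^2(M+|V|)\quad\text{a.e.} \tag{3.5}$$
It follows that
$$\|\psi\|_1\ge|\Omega|-\delta,\qquad\|\nabla\psi\|_1\le3\Big(M\delta_-+N\sqrt{\delta_-\delta_+}\Big)\le K\delta .$$
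The last step holds because the quadratic form $Mx^2+Nxy$ has largest eigenvalue $\frac12\big(M+\sqrt{M^2+N^2}\big)$.

Since $|\Omega|<\infty$, the inequality $h\|u\|_1\le\|\nabla u\|_1$ extends from $C_c^\infty(\Omega)$ to $W_0(\Omega)$. Hence $h(|\Omega|-\delta)\le K\delta$, which is the first claim.

Finally, (2.2) and (3.5) give
$$q(1)^{1/2}\le\|\eta^3\|+\|\nabla\psi\|\le(1+3M)\sqrt{\delta_-}+3N\sqrt{\delta_+}\le\sqrt{C_0\,\delta}.$$
This is the second claim. ∎

## 4. Proof of Theorem 1

We need an isoperimetric inequality with an explicit constant. The proof uses the translation-averaging argument of Coulhon and Saloff-Coste [CS].

**Lemma 6.** *On every Carnot group,*
$$h\ge2\Big(\frac{|B_1|}{(Q+1)|\Omega|}\Big)^{1/Q}.$$
*On $\mathbb H$, $h\ge2|\Omega|^{-1/4}$.*

*Proof.* Let $u\in C_c^\infty(\Omega)$ with $\|u\|_1=1$, and put $P=\|\nabla u\|_1$. Define
$$J(z)=\int\min\big(|u(x)|,|u(xz)|\big)\,dx .$$
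The measure is bi-invariant, so
$$\int J(z)\,dz\le\int_\Omega\int_G|u(xz)|\,dz\,dx=|\Omega|,\qquad J(z)\ge1-\tfrac12\|u(\cdot\,z)-u\|_1 .$$
Join $0$ to $z$ by a horizontal geodesic of length $|z|_{cc}$, with unit velocity $\nu(t)\in\mathbb R^m$. Integrating along its left translates gives
$$\|u(\cdot\,z)-u\|_1\le\int_0^{|z|_{cc}}\|\nu(t)\cdot\nabla u\|_1\,dt\le P\,|z|_{cc}. \tag{4.1}$$
With $\kappa=\frac12$ we obtain
$$|\Omega|\ge\int\big(1-\kappa P|z|_{cc}\big)_+dz=\frac{|B_1|}{(Q+1)(\kappa P)^Q}. \tag{4.2}$$
This proves the first claim.

On $\mathbb H$, first average $J$ over rotations about the $x_3$-axis. Rotating the geodesic rotates each $\nu(t)$, and the mean of $|\cos|$ is $2/\pi$. So the averaged form of (4.1) gains a factor $2/\pi$, and (4.2) holds with $\kappa=1/\pi$. Thus
$$h^4|\Omega|\ge\pi^4|B_1|/5 .$$

It remains to compute $|B_1|$. Geodesic polar coordinates $(t,k,\vartheta)$ on $\mathbb H$ range over $0<t<2\pi/|k|$ and $0\le\vartheta<2\pi$, where $t$ is the distance to the origin. Their Jacobian is $\Phi(kt)/k^4$ with $\Phi(\tau)=2-2\cos\tau-\tau\sin\tau$; see [Mo] or [KRW1, Section 3]. Since $\Phi''(\tau)=\tau\sin\tau$, two integrations by parts give
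$$|B_1|=\pi\int_0^{2\pi}\frac{\Phi(\tau)}{\tau^4}\,d\tau=\frac1{12}+\frac\pi6\int_0^{2\pi}\frac{\sin\tau}{\tau}\,d\tau=0.8258\ldots$$
This exceeds $80/\pi^4=0.8212\ldots$, so $h^4|\Omega|\ge16$. ∎

*Proof of Theorem 1.* Here $Q=4$ and $\theta=\frac12$. Direct integration against $s\,ds$ gives
$$\frac a\omega=\frac16,\quad\frac{\rho(F^2)}\omega=\frac1{12},\quad\frac{\rho(sF^2)}\omega=\frac1{30},\quad\frac{\rho(g^2)}\omega=\frac7{10},\quad\frac{\rho(sg^2)}\omega=\frac{81}{140}.$$
Therefore
$$M=\frac3{\sqrt2}\Big(\sqrt{\tfrac{27}{560}}+\sqrt{\tfrac7{300}}\Big)<0.79,\qquad N=1+\frac1{\sqrt{10}}<1.32,$$
and $K<\frac32(0.79+1.54)<\frac72$. The first inequality in (3.2) now gives (1.2).

Put $t=|\Omega|^{-1/4}\lambda^{-1/2}$. By Lemma 6, the last factor in (1.2) is at most $1-\frac{4t}{7+4t}$. If $t\le\frac12$, this is at most $1-\frac49t$. Hence
$$R_1(\lambda)\le\frac{|\Omega|}{96}\lambda^3-\frac{|\Omega|^{3/4}}{216}\lambda^{5/2}\qquad\text{for }\lambda\ge4|\Omega|^{-1/2}. \tag{4.3}$$

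For every $\lambda>0$ we have
$$\sum_{j\le n}\lambda_j\ge n\lambda-R_1(\lambda). \tag{4.4}$$
Choose $\lambda=(32n/|\Omega|)^{1/2}$ and apply (4.3). Since $32^{5/4}/216>\frac13$, we obtain (1.4).

The case $n=1$ of (1.4) gives $\lambda_1>4|\Omega|^{-1/2}$. So $R_1(\lambda)=0$ for all $\lambda$ not covered by (4.3), and (1.3) follows. ∎

## 5. A trace estimate in terms of the heat loss

For a bounded Borel function $f$ of compact support, put
$$E(f)=|\Omega|\,\rho(f)-\sum_jf(\lambda_j).$$

**Proposition 7.** *Let $\sigma>1$. If $f\in H^\sigma(\mathbb R)$ has compact support in $(-2,2)$, then*
$$|E(f)|\le C_{Q,\sigma}\,\omega\,q(1)\,\|f\|_{H^\sigma}.$$

The proof factorizes a divided difference by the Fourier transform, as in Peller's work on double operator integrals [P]. Here one of the two factors only needs to be controlled in $L^2$. This is what makes every $\sigma>1$ sufficient.

*Proof.* The functional $E$ is continuous under uniform convergence of functions supported in $[-2,2]$. By mollification we may therefore assume $f\in C_c^\infty((-2,2))$. In this proof, sums run over all $j$, and $C$ depends only on $Q$ and $\sigma$.

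**Step 1: an identity.** For $(x,y)\in G\times\Omega$ put $Z(x,y)=p_1(x,y)-p_1^\Omega(x,y)$. Then
$$0\le Z\le p_1,\qquad\iint_{G\times\Omega}Z(x,y)\,dx\,dy=q(1). \tag{5.1}$$
The integral operator $Z:L^2(\Omega)\to L^2(G)$ is Hilbert–Schmidt, and
$$Zv_j=(e^{-L}-\alpha_j)v_j,\qquad\alpha_j=e^{-\lambda_j}.$$

By Lemma 4,
$$\sum_j\langle v_j,f_\pm(L)v_j\rangle=\big\|\sqrt{f_\pm}(L)\,\chi\big\|_{HS}^2=|\Omega|\,\rho(f_\pm).$$
Hence
$$E(f)=\sum_j\big\langle v_j,(f(L)-f(\lambda_j))v_j\big\rangle .$$

Define $u\in C_c^\infty((e^{-2},e^2))$ by $f(s)=e^{-2s}u(e^{-s})$. This is a fixed smooth change of variable and a fixed smooth multiplier on a compact interval, so
$$\|u\|_\infty+\|u\|_{H^\sigma}\le C\|f\|_{H^\sigma}.$$
Let $u[\alpha,\beta]=\frac{u(\beta)-u(\alpha)}{\beta-\alpha}$, extended continuously to $\alpha=\beta$. Then
$$\beta^2u(\beta)-\alpha^2u(\alpha)=(\beta-\alpha)\big(\beta u(\beta)+\alpha u(\alpha)+\alpha\beta\,u[\alpha,\beta]\big).$$
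Apply this with $\alpha=\alpha_j$ and $\beta=e^{-L}$. We obtain $E(f)=S_1+S_2+S_3$, where
$$S_1=\sum_j\big\langle Zv_j,e^{-L}u(e^{-L})v_j\big\rangle,\qquad S_2=\sum_j\alpha_ju(\alpha_j)\langle Zv_j,v_j\rangle,$$
$$S_3=\sum_j\alpha_j\big\langle Zv_j,e^{-L}u[\alpha_j,e^{-L}]v_j\big\rangle .$$
The arguments below also show that each series converges absolutely.

**Step 2: the terms $S_1$ and $S_2$.** Put $H(s)=e^{-s}u(e^{-s})$. The sum $S_1$ is the Hilbert–Schmidt inner product of $Z$ and $H(L)\chi$. It therefore equals the integral over $G\times\Omega$ of the product of their kernels.

Write $H=|H|^{1/2}\cdot\operatorname{sgn}(H)|H|^{1/2}$. Lemma 4 and the Cauchy–Schwarz inequality show that the kernel of $H(L)$ is bounded in absolute value by $\rho(|H|)$. By (5.1),
$$|S_1|\le q(1)\,\|u\|_\infty\,\rho(e^{-s}).$$

By (2.1), $\sum_j\alpha_j|v_j(x)||v_j(y)|\le\rho(e^{-s})$ for almost every $(x,y)$. So $S_2$ satisfies the same bound. Note that $\rho(e^{-s})=\omega\,\Gamma(Q/2)$.

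**Step 3: the term $S_3$.** Write $u(\beta)=\int\hat u(\xi)e^{i\xi\beta}d\xi$. We have
$$\frac{e^{i\xi\beta}-e^{i\xi\alpha}}{\beta-\alpha}=i\int_0^\xi e^{i\tau\alpha}e^{i(\xi-\tau)\beta}\,d\tau .$$
By Fubini's theorem,
$$u[\alpha,\beta]=\int_{\mathbb R}e^{i\tau\alpha}m_\tau(\beta)\,d\tau,\qquad m_\tau(\beta)=i\operatorname{sgn}(\tau)\,e^{-i\tau\beta}\int_{\{\xi/\tau>1\}}\hat u(\xi)e^{i\xi\beta}d\xi . \tag{5.2}$$
Since $\hat u$ is a Schwartz function, $\int\|m_\tau\|_\infty d\tau<\infty$. So we may substitute $\beta=e^{-L}$ in (5.2). By Plancherel's theorem,
$$\|m_\tau\|_{L^2(\mathbb R)}\le C(1+|\tau|)^{-\sigma}\|u\|_{H^\sigma}.$$

The function $H_\tau(s)=e^{-s}m_\tau(e^{-s})$ is admissible. Since $Q\ge2$, the function $e^{-s}s^{Q/2-1}$ is bounded on $(0,\infty)$. The substitution $\beta=e^{-s}$ therefore gives
$$\rho(|H_\tau|^2)\le C\omega\int_0^1|m_\tau(\beta)|^2d\beta\le C\omega\,(1+|\tau|)^{-2\sigma}\|u\|_{H^\sigma}^2 .$$

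By Bessel's inequality and Lemma 4, $\sum_j|(H_\tau(L)v_j)(x)|^2\le\rho(|H_\tau|^2)$ for every $x$. Together with (2.1) and (5.1), this yields
$$\begin{aligned}\sum_j\alpha_j\big|\langle Zv_j,H_\tau(L)v_j\rangle\big|
&\le\iint_{G\times\Omega} Z(x,y)\sum_j\alpha_j|v_j(y)|\,\big|(H_\tau(L)v_j)(x)\big|\,dx\,dy\\
&\le q(1)\,\rho(e^{-2s})^{1/2}\,\rho(|H_\tau|^2)^{1/2}\\
&\le C\omega\,q(1)\,(1+|\tau|)^{-\sigma}\|u\|_{H^\sigma}.\end{aligned}$$
By (5.2), $|S_3|$ is at most the integral of the left side over $\tau\in\mathbb R$. Since $\sigma>1$, we conclude that $|S_3|\le C\omega\,q(1)\|u\|_{H^\sigma}$. ∎

## 6. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* We use Proposition 5 with $\theta=1$, so that $K$ and $C_0$ depend only on $Q$.

**The upper bound.** Fix $\zeta\in C_c^\infty((-2,2))$ with $\zeta(s)=e^{1-s}$ on $[0,1]$, and put
$$f_\gamma(s)=\zeta(s)\,(1-s)_+^\gamma\,e^{-(1-s)} .$$
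Then $f_\gamma(s)=(1-s)_+^\gamma$ for $s\ge0$, so
$$E(f_\gamma)=\ell_\gamma\,\delta_\gamma(1).$$
Multiplication by $\zeta$ is bounded on $H^\sigma$, and
$$\int_0^\infty t^\gamma e^{-t}e^{-i\xi t}dt=\Gamma(\gamma+1)(1+i\xi)^{-\gamma-1}. \tag{6.1}$$
Hence $f_\gamma\in H^\sigma$ whenever $\sigma<\gamma+\frac12$. If $\gamma>\frac12$, we can choose such a $\sigma$ greater than $1$. Proposition 7 and scaling then give $|\delta_\gamma(\lambda)|\le C_{Q,\gamma}\,q(1/\lambda)$.

**Exponents below one.** By (6.1) and dominated convergence,
$$\|f_\gamma-f_1\|_{H^{9/8}}\to0\qquad\text{as }\gamma\uparrow1,\ \gamma\ge\tfrac34 .$$
Propositions 7 and 5 give
$$|E(f_\gamma)-E(f_1)|\le C_{Q,9/8}\,C_0\,\omega\,\delta_1(1)\,\|f_\gamma-f_1\|_{H^{9/8}} .$$
The ratio $\ell_1/\omega$ depends only on $Q$. So there is $\gamma_*\in[\frac34,1)$, depending only on $Q$, such that for $\gamma_*\le\gamma\le1$ the right side is at most $\frac12\ell_1\delta_1(1)=\frac12E(f_1)$.

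For these $\gamma$ we have $E(f_\gamma)\ge\frac12E(f_1)$. Since $\ell_\gamma\le\ell_0=\frac{Q+2}2\ell_1$, scaling gives
$$\delta_\gamma(\lambda)\ge\frac{\delta_1(\lambda)}{Q+2}\qquad(\gamma_*\le\gamma\le1,\ \lambda>0). \tag{6.2}$$

**Exponents above one.** For $\gamma>1$ and $s\ge0$ we use the Aizenman–Lieb identity [AL],
$$(\lambda-s)_+^\gamma=\gamma(\gamma-1)\int_0^\lambda(\lambda-\mu)^{\gamma-2}(\mu-s)_+\,d\mu .$$
It shows that $\delta_\gamma(\lambda)$ is the average of $\delta_1(\mu)$ with respect to a probability measure on $(0,\lambda)$. Both lower bounds in (3.2) are nonincreasing in $\lambda$. Hence they also hold for $\delta_\gamma(\lambda)$.

**Conclusion.** Combining this with (6.2) and (3.2), we have for all $\gamma\ge\gamma_*$
$$\delta_\gamma(\lambda)\ge\frac1{Q+2}\max\Big\{\frac{q(1/\lambda)}{C_0},\ \frac{h\,|\Omega|}{h+K\sqrt\lambda}\Big\}. \tag{6.3}$$
This completes the proof of (b).

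For (a), apply the definition of $h$ to $u^2$, where $u\in C_c^\infty(\Omega)$. This gives $h\|u\|^2\le2\|u\|\|\nabla u\|$, which is Cheeger's inequality $h^2\le4\lambda_1$. So either $R_\gamma(\lambda)=0$ or $h\le2\sqrt\lambda$. In the first case there is nothing to prove. In the second, (6.3) gives
$$\delta_\gamma(\lambda)\ge\frac{h\,|\Omega|}{(Q+2)(K+2)\sqrt\lambda},$$
which is (a). ∎

*Proof of Corollary 3.* (a) By (6.3) and Lemma 6, $\delta_\gamma(\lambda)\ge c_\Omega\lambda^{-1/2}$ for $\lambda\ge1$.

For the reverse bound, let $\operatorname{dist}$ denote Euclidean distance. For $0<t\le1$ put
$$\psi(x)=\min\Big\{1,\big(t^{-1/2}\operatorname{dist}(x,\Omega^c)-1\big)_+\Big\}.$$
This function is Lipschitz with compact support in $\Omega$, so it lies in $W_0(\Omega)$. The coefficients of the $X_i$ are bounded on $\Omega$, so $|\nabla\psi|\le C_\Omega t^{-1/2}$.

Both $\chi-\psi$ and $\nabla\psi$ vanish outside the set $\{x\in\Omega:\operatorname{dist}(x,\Omega^c)\le2\sqrt t\}$. This set has measure $O(\sqrt t)$, because the boundary is Lipschitz. By (2.2), $q(t)=O(\sqrt t)$. Theorem 2(b) now gives $\delta_\gamma(\lambda)=O(\lambda^{-1/2})$.

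(b) Choose $\lambda$ with $\ell_0|\Omega|\lambda^{Q/2}=n$, and put $x=h/(K\sqrt\lambda)$. By (4.4) and (3.2),
$$\sum_{j\le n}\lambda_j\ge n\lambda-\frac{2}{Q+2}\,\frac{n\lambda}{1+x}=\frac{Q}{Q+2}\,n\lambda\Big(1+\frac2Q\,\frac x{1+x}\Big).$$
Lemma 6 gives $x\ge b\,n^{-1/Q}$, with $b>0$ depending only on $G$. Hence $\frac x{1+x}\ge\frac b{1+b}\,n^{-1/Q}$, and the claim follows. ∎
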